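\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\frac{dp}{(2\pi)^{d}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dG}{d\Gamma}

\title{The energy of many impurities coupled to a Fermi gas via a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ fermions of one species and $M$ of another in dimensions two and three, with equal masses and a point interaction between the species. We prove that the second species lowers the ground state energy of the first by at most a multiple of $M$, for all $N$ and $M$. In every bounded Lipschitz container, $E(N,M)\geq E(N,0)-(4e_{N}+2E_{B})M$, where $e_{N}$ is the $N$-th Dirichlet eigenvalue and $E_{B}$ is the binding energy of a pair. This extends the estimate of Moser and Seiringer from one impurity to any number of them. It follows that the gas has a fully polarized phase at zero temperature, which at unitarity contains the region $\mu_{\dn}<-1.14\,\mu_{\up}$ of chemical potentials. Without a container the energy is at least $-c_{d}\min(N,M)E_{B}$, with $c_{3}<1.075$ and $c_{2}<1.198$.
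\end{abstract}

\section{Introduction}

Theoretical descriptions of a spin-imbalanced Fermi gas with resonant interactions start from its fully polarized phase. When the chemical potential of the minority species is low enough, that species should be absent and the majority should form an ideal gas~\cite{Chevy,BF}. Such a phase is observed in experiments with trapped atoms~\cite{Shin}. Its boundary is usually estimated from the energy of a single impurity in the Fermi sea, which at unitarity is about $-0.6$ times the Fermi energy~\cite{Chevy,PS}. A calculation with one impurity, however, cannot show that the polarized phase exists. One must exclude that many impurities together gain an arbitrarily large energy per impurity, and this requires a lower bound that is linear in their number.

The rigorous results closest to this question are the following. For one impurity in three dimensions, Moser and Seiringer proved stability uniformly in the number of fermions when the mass ratio exceeds about $0.36$~\cite{MS1}. They then showed that the impurity lowers the energy of a Fermi gas in a cube by an amount that depends only on the density and the coupling~\cite{MS2}. That proof uses localization and the Lieb--Thirring inequality at positive density~\cite{FLLS}. Griesemer and Linden proved uniform stability in two dimensions for one impurity of mass ratio above $1.225$~\cite{GL}. For general $N$ and $M$ with equal masses, Goto~\cite{Goto} recently obtained the lower bounds
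\begin{align}\label{GotoBnd}
-\frac{2NM}{N+M}\,E_{B}\quad(d=3)\qquad\text{and}\qquad-\sqrt{NM}\,E_{B}\quad(d=2)
\end{align}
by means of Lieb's spin-reflection positivity~\cite{Lieb}. These are sharp for $N=M$, but they retain none of the kinetic energy of the Fermi sea. As noted in~\cite[Remark 1.6]{Goto}, they do not yield an estimate of the kind found in~\cite{MS2}.

We prove such an estimate for every $M$. Let $\Lambda\subset\R^{d}$, $d=2,3$, be a bounded Lipschitz domain with Dirichlet eigenvalues $e_{1}\leq e_{2}\leq\cdots$, and let $E_{\Lambda}(N,M)$ be the ground state energy in $\Lambda$. Our main result is that for all $N\geq 1$, all $M$ and every strength of the interaction,
\begin{align}\label{Main}
E_{\Lambda}(N,M)\;\geq\;E_{\Lambda}(N,0)-(4e_{N}+2E_{B})\,M .
\end{align}
If only the bulk term of $E_{\Lambda}(N,0)$ is kept, the constant can be made much smaller. With $E_{F}$ the Fermi energy at density $N/|\Lambda|$, we show that
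\begin{align}\label{Bulk}
E_{\Lambda}(N,M)\;\geq\;\frac{d}{d+2}\,E_{F}N-\sigma(E_{F})\,M
\end{align}
for an explicit function $\sigma$, which satisfies $\sigma(\mu)\leq 1.14\,\mu$ at unitarity. Both bounds imply that there is a fully polarized phase. For the energy in all of $\R^{d}$ we obtain
\begin{align}\label{Vacuum}
E_{\R^{d}}(N,M)\geq-c_{d}\min(N,M)\,E_{B},\qquad c_{3}=\frac{1024}{953},\qquad c_{2}=\sqrt{2}\,e^{-1/6}.
\end{align}
This is stronger than~(\ref{GotoBnd}) once $N/M\geq1.17$ in dimension three and once $N/M\geq 1.44$ in dimension two. In dimension two it also replaces $\sqrt{NM}$ by the optimal order $\min(N,M)$. No constant below $1$ is possible in~(\ref{Vacuum}), since $E_{\R^{d}}(1,1)=-E_{B}$. We do not decide whether $1$ is the true constant, we do not locate the phase boundary exactly, and we treat only equal masses.

The model is defined through the Ter-Martirosyan--Skornyakov quadratic form~\cite{DFT,FT,Goto}. The Hilbert space is $\Hi_{N,M}=\bigwedge^{N}L^{2}(\R^{d})\otimes\bigwedge^{M}L^{2}(\R^{d})$. The momenta of the two species $\up,\dn$ are $p_{1},\dots,p_{N}$ and $k_{1},\dots,k_{M}$, and $H_{0}=\sum p_{i}^{2}+\sum k_{j}^{2}$. Fix $\nu>0$ and put $G=(H_{0}+\nu)^{-1}$. A \emph{charge} is a function $\xi\in L^{2}(\R^{d})\otimes\Hi_{N-1,M-1}$ of a pair momentum $q$ and of $N+M-2$ spectator momenta. We write
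\begin{align*}
\xi_{ij}=(-1)^{i+j}\,\xi\big(p_{i}+k_{j};(p_{l})_{l\neq i};(k_{l})_{l\neq j}\big),\qquad J\xi=Z^{-1/2}\sum_{i,j}\xi_{ij},\qquad Z=(2\pi)^{d}NM .
\end{align*}
Let $\omega$ be $\nu+q^{2}/2$ plus the sum of the squared spectator momenta, and let
$$L(\omega)=\sqrt{\omega/2}\quad(d=3),\qquad\qquad L(\omega)=\ln\omega\quad(d=2).$$
The form domain consists of the vectors $\psi=\varphi+GJ\xi$ with $\varphi\in\Hi_{N,M}\cap H^{1}$ and $\int|L(\omega)|\,|\xi|^{2}<\infty$. For $\alpha\in\R$,
\begin{align}\label{Form}
F_{\alpha}[\psi]=\|(H_{0}+\nu)^{1/2}\varphi\|^{2}-\nu\|\psi\|^{2}+\frac{1}{8\pi}\int\big(L(\omega)-\alpha\big)|\xi|^{2}-\frac{1}{Z}\sum_{(i,j)\neq(i',j')}\int G\,\overline{\xi_{ij}}\,\xi_{i'j'} .
\end{align}
The form does not depend on $\nu$, and it is the free one if $N$ or $M$ vanishes. In dimension three $\alpha$ is the inverse scattering length, $\alpha=0$ is unitarity, and $E_{B}=2\max(\alpha,0)^{2}$. In dimension two $E_{B}=e^{\alpha}$. As in~\cite{MS2,Goto}, $E_{\Lambda}(N,M)$ is the infimum of $F_{\alpha}$ over unit vectors that vanish outside $\overline{\Lambda}^{N+M}$. In particular $E_{\Lambda}(N,0)=e_{1}+\dots+e_{N}$.

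The function $\sigma$ has the following explicit form. For $\mu\in\R$, $\beta>0$ and $t\geq0$, let
\begin{align}\label{Defj}
K(t)=(t-\mu)_{+},\qquad j(t)=\min_{0\leq h\leq1}\Big(\frac{h^{4}}{4K(t)}+\frac{(1-h)^{2}}{\beta}\Big),
\end{align}
and let $h(t)$ be the minimizer. Where $K(t)=0$, this means $h(t)=0$ and $j(t)=1/\beta$. In all cases $\beta h^{3}=2K(1-h)$. Hence $1-h(t)=O(t^{-1})$ and $j(t)=(4t)^{-1}+O(t^{-2})$ for large $t$. For $\kappa>0$ we set
\begin{align}\label{Defsigma}
\mathcal{A}(\beta,\kappa)&=L(2\kappa)+8\pi\int\Big(\frac{1}{4(p^{2}+\kappa)}-j(p^{2})\Big)\dd,\nonumber\\
\sigma(\mu)&=\inf\big\{\beta+\kappa:\ \beta,\kappa>0,\ \mathcal{A}(\beta,\kappa)\geq\alpha\big\}.
\end{align}

Two difficulties stand in the way of~(\ref{Main}). The first is that the inequality behind~(\ref{GotoBnd}) uses the whole kinetic energy of the majority, and may charge each majority particle a chemical potential, to control the interaction. Neither can be afforded when $N\gg M$. We therefore split the majority field at the point of contact into a high-energy and a low-energy part. The high-energy part is controlled by the kinetic energy \emph{above} the Fermi level. The low-energy part is a bounded operator by the Pauli principle, and it acts only where a minority particle is present, so its cost is proportional to $M$. A splitting of this type appears in Rumin's proof of the Lieb--Thirring inequality~\cite{Rumin}, and smooth optimized versions of it appear in~\cite{FHJN}. Here it has to preserve the divergent part of the inverse coupling constant exactly, and the filter $h$ in~(\ref{Defj}) is chosen to do so.

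The second difficulty is that~(\ref{Main}) leaves no room for an error at the boundary of $\Lambda$. The surface term in $E_{\Lambda}(N,0)$ is much larger than $e_{N}M$ when $M$ is small. We deal with this by defining the filter through the Dirichlet Laplacian itself. We also regularize with a compactly supported mollifier, which by finite propagation speed acts as a function of that Laplacian.

The article proceeds as follows. Section~\ref{Reg} bounds $F_{\alpha}$ from below by a limit of energies with a smeared interaction. Section~\ref{Ops} contains the operator inequalities, which end in Proposition~\ref{Split}. Section~\ref{Res} combines the two to prove Theorems~\ref{ThmSpace} and~\ref{ThmBox} and their consequences. Some standard analytic facts and the evaluation of $\sigma$ are left to the appendices.

\section{Finding a regularized expression for the energy}\label{Reg}

Fix a radial function $0\leq\eta\in C_{c}^{\infty}(\R^{d})$ that is supported in the unit ball and has $\int\eta=1$. For $\ep>0$ put
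$$\eta^{\ep}=\ep^{-d}\eta(\cdot/\ep),\qquad\eta_{x}=\eta^{\ep}(\cdot-x),\qquad u(p)=\int\eta^{\ep}(y)\,e^{-ip\cdot y}\,dy .$$
The function $u$ is real and radial, $|u|\leq1$, and $u\to1$ pointwise as $\ep\to0$. Let $c_{\up}(f)$ and $c_{\dn}(f)$ be the annihilation operators on the two tensor factors. The smeared contact operator $\tau_{\ep}$ is the bounded map from $\Hi_{N,M}$ to charges given by $(\tau_{\ep}\Psi)(x)=c_{\up}(\eta_{x})c_{\dn}(\eta_{x})\Psi$, where $x$ is the position conjugate to $q$. Its adjoint is
\begin{align}\label{Adj}
\tau_{\ep}^{*}\xi=Z^{-1/2}\sum_{i,j}u(p_{i})\,u(k_{j})\,\xi_{ij}.
\end{align}
The divergent part of the inverse coupling constant is described by
$$b_{\ep}(\omega)=\int\frac{u(p)^{4}}{2p^{2}+\omega}\,\dd .$$
For $\omega,\omega'>0$, dominated convergence gives
\begin{align}\label{bLim}
b_{\ep}(\omega')-b_{\ep}(\omega)\longrightarrow\int\Big(\frac{1}{2p^{2}+\omega'}-\frac{1}{2p^{2}+\omega}\Big)\dd=\frac{L(\omega)-L(\omega')}{8\pi},
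\end{align}
and the left side never exceeds its limit in absolute value. Finally, let $U_{\ep}=\prod_{i}u(p_{i})\prod_{j}u(k_{j})$, which is convolution with $\eta^{\ep}$ in every position variable.

\begin{proposition}\label{Limit}
Let $g_{\ep}>0$ satisfy
\begin{align}\label{Coupling}
\limsup_{\ep\to0}\big(g_{\ep}^{-1}-b_{\ep}(1)\big)\leq\frac{L(1)-\alpha}{8\pi}.
\end{align}
For $\psi$ in the form domain, $\psi_{\ep}=U_{\ep}\psi$ belongs to $H^{1}$, converges to $\psi$ in norm, and satisfies
$$\limsup_{\ep\to0}\Big(\|H_{0}^{1/2}\psi_{\ep}\|^{2}-g_{\ep}\|\tau_{\ep}\psi_{\ep}\|^{2}\Big)\leq F_{\alpha}[\psi].$$
\end{proposition}

\begin{proof}
The first two claims hold because $u$ is a Schwartz function that tends boundedly to $1$. Write $\psi=\varphi+GJ\xi$, and let $\xi_{\ep}$ be $\xi$ multiplied by one factor $u$ for each spectator momentum. By~(\ref{Adj}), $U_{\ep}J\xi=\tau_{\ep}^{*}\xi_{\ep}$, and hence $\psi_{\ep}=U_{\ep}\varphi+G\tau_{\ep}^{*}\xi_{\ep}$. We use
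$$-g_{\ep}\|\tau_{\ep}\psi_{\ep}\|^{2}\leq g_{\ep}^{-1}\|\xi_{\ep}\|^{2}-2\,\mathrm{Re}\,\langle\tau_{\ep}^{*}\xi_{\ep},\psi_{\ep}\rangle$$
and complete the square, which gives
\begin{align}\label{Square}
\|(H_{0}+\nu)^{1/2}\psi_{\ep}\|^{2}-g_{\ep}\|\tau_{\ep}\psi_{\ep}\|^{2}\leq\|(H_{0}+\nu)^{1/2}\varphi\|^{2}+g_{\ep}^{-1}\|\xi_{\ep}\|^{2}-\frac{1}{Z}\int G\,U_{\ep}^{2}\,\Big|\sum_{i,j}\xi_{ij}\Big|^{2}.
\end{align}
Expand the last square. By Lemma~\ref{OffDiag} and dominated convergence, the terms with $(i,j)\neq(i',j')$ tend to the last term of~(\ref{Form}). The remaining terms, together with $g_{\ep}^{-1}\|\xi_{\ep}\|^{2}$, equal $\int(g_{\ep}^{-1}-D_{\ep})|\xi_{\ep}|^{2}$, where
$$D_{\ep}=\int\frac{u(p+q/2)^{2}\,u(p-q/2)^{2}}{2p^{2}+\omega}\,\dd .$$

We claim that $b_{\ep}(\omega)-D_{\ep}\to0$ pointwise and that $|b_{\ep}(\omega)-D_{\ep}|\leq C|q|^{d-2}$. Suppose first that $\ep|q|\leq1$. The numerator of $D_{\ep}$ is even in $q$, so by Taylor's theorem it differs from $u(p)^{4}$ by at most $C\ep^{2}q^{2}(1+\ep|p|)^{-4}$. After integration this gives $C\ep q^{2}$ for $d=3$, and $C\ep^{2}q^{2}\ln(2+\ep^{-2}\omega^{-1})$ for $d=2$. Since $\omega\geq q^{2}/2$, both expressions obey the claimed bound, and both tend to zero. If $\ep|q|>1$, then $b_{\ep}(\omega)$ and $D_{\ep}$ are each at most $C\ep^{-d}\omega^{-1}\leq C|q|^{d-2}$. This proves the claim.

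Now decompose
$$g_{\ep}^{-1}-D_{\ep}=\big(g_{\ep}^{-1}-b_{\ep}(1)\big)+\big(b_{\ep}(1)-b_{\ep}(\omega)\big)+\big(b_{\ep}(\omega)-D_{\ep}\big).$$
The last two terms are bounded by $C(1+|L(\omega)|)$. By~(\ref{bLim}), (\ref{Coupling}) and dominated convergence,
$$\limsup_{\ep\to 0}\int(g_{\ep}^{-1}-D_{\ep})|\xi_{\ep}|^{2}\leq\frac{1}{8\pi}\int\big(L(\omega)-\alpha\big)|\xi|^{2}.$$
Subtracting $\nu\|\psi_{\ep}\|^{2}$ from~(\ref{Square}) finishes the proof.
\end{proof}

\section{Bounding integrals of products of number operators}\label{Ops}

For an operator $X$ on a Hilbert space $\h$, we write $\Gamma(X)=X\otimes\dots\otimes X$ and $\dG(X)=\sum_{i}X_{i}$ on $\bigwedge^{N}\h$. We also put $n(f)=c(f)^{*}c(f)$.

The first two propositions are versions of results of Goto for the Hubbard model. The use of $\Gamma(X)$ as a supersolution comes from the proof of~\cite[Proposition 2.1]{Goto}, and Proposition~\ref{TwoSpecies} generalizes~\cite[Corollary 2.3]{Goto}. We need arbitrary vectors in place of lattice sites, and different vectors for the two species, so we give complete proofs.

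\begin{proposition}\label{Super}
Let $\h$ be finite-dimensional, and let $K,S,X$ be positive definite operators with $KX+XK=S$. Let $x\mapsto f_{x}\in\h$ and $x\mapsto A(x)>0$ be measurable, with
$$\int|f_{x}\rangle\langle f_{x}|\,dx\leq S\qquad\text{and}\qquad\langle f_{x},Xf_{x}\rangle\leq A(x).$$
Then $P=\Gamma(X)$ satisfies
$$\int A(x)^{-1}\,n(f_{x})\,P\,n(f_{x})\,dx\leq\dG(K)\,P+P\,\dG(K).$$
\end{proposition}

\begin{proof}
We have $c(f)\Gamma(X^{1/2})=\Gamma(X^{1/2})c(X^{1/2}f)$, and $c(v)c(v)^{*}\leq\|v\|^{2}$ by the anticommutation relations. Hence $c(f)\Gamma(X)c(f)^{*}\leq\langle f,Xf\rangle\Gamma(X)$, and
$$n(f)\,P\,n(f)\leq\langle f,Xf\rangle\,c(f)^{*}\Gamma(X)c(f)=\langle f,Xf\rangle\,P^{1/2}\,n(X^{-1/2}f)\,P^{1/2}.$$
The integral is therefore at most $P^{1/2}\dG(X^{-1/2}SX^{-1/2})P^{1/2}$. This is the sum over $i$ of $X\otimes\dots\otimes S\otimes\dots\otimes X$ with $S$ in the $i$-th place, which equals $\dG(K)P+P\dG(K)$.
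\end{proof}

\begin{proposition}\label{TwoSpecies}
For $r=1,2$, let $K_{r}\geq0$ and a bounded $S_{r}\geq0$ be functions of one self-adjoint operator on a separable Hilbert space $\h_{r}$. Let $f^{r}_{x}\in\h_{r}$ and $A_{r}(x)>0$ be measurable in $x$, with
$$\int|f^{r}_{x}\rangle\langle f^{r}_{x}|\,dx\leq S_{r}\qquad\text{and}\qquad\Big\langle f^{r}_{x},\frac{S_{r}}{2K_{r}}f^{r}_{x}\Big\rangle\leq A_{r}(x),$$
where the quotient is taken to be zero wherever $S_{r}$ vanishes. Then for $\Psi\in\bigwedge^{N}\h_{1}\otimes\bigwedge^{M}\h_{2}$,
\begin{align}\label{TwoIneq}
\int\frac{\|c_{\up}(f^{1}_{x})\,c_{\dn}(f^{2}_{x})\Psi\|^{2}}{\sqrt{A_{1}(x)A_{2}(x)}}\,dx\leq\big\langle\Psi,\big(\dG_{\up}(K_{1})+\dG_{\dn}(K_{2})\big)\Psi\big\rangle .
\end{align}
\end{proposition}

\begin{proof}
We first prove~(\ref{TwoIneq}) under the hypotheses of Proposition~\ref{Super} for each species, with no assumption of commutativity. Fix orthonormal bases and identify $\Psi$ with its matrix of coefficients $W$. Let $\mathbf{K}_{r}$, $P_{r}$ and $n_{r,x}$ be the matrices of $\dG(K_{r})$, $\Gamma(X_{r})$ and $n(f^{r}_{x})$, transposed when $r=2$. Transposition preserves the conclusion of Proposition~\ref{Super}. The inequality~(\ref{TwoIneq}) says that the map
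$$\mathcal{L}(W)=\int(A_{1}A_{2})^{-1/2}\,n_{1,x}\,W\,n_{2,x}\,dx-\mathbf{K}_{1}W-W\mathbf{K}_{2},$$
which is self-adjoint for the Hilbert--Schmidt product, has no positive eigenvalue.

Let $\mathcal{L}(W)=\lambda W$, and normalize $W$ so that $Y=P_{1}^{-1/2}WP_{2}^{-1/2}$ has operator norm one. Choose unit vectors with $Yy_{2}=y_{1}$ and $Y^{*}y_{1}=y_{2}$, and put $v_{r}=P_{r}^{-1/2}y_{r}$. Then $Wv_{2}=P_{1}v_{1}$, $W^{*}v_{1}=P_{2}v_{2}$ and $\langle v_{1},Wv_{2}\rangle=1$. By the Cauchy--Schwarz inequality,
$$\frac{|\langle v_{1},n_{1,x}Wn_{2,x}v_{2}\rangle|}{\sqrt{A_{1}A_{2}}}\leq\frac{\|P_{1}^{1/2}n_{1,x}v_{1}\|\,\|P_{2}^{1/2}n_{2,x}v_{2}\|}{\sqrt{A_{1}A_{2}}}\leq\frac12\sum_{r}\frac{\langle v_{r},n_{r,x}P_{r}n_{r,x}v_{r}\rangle}{A_{r}} .$$
Proposition~\ref{Super} now gives
$$\lambda=\mathrm{Re}\,\langle v_{1},\mathcal{L}(W)v_{2}\rangle\leq\frac12\sum_{r}\Big\langle v_{r},\Big(\int A_{r}^{-1}n_{r,x}P_{r}n_{r,x}\,dx-\mathbf{K}_{r}P_{r}-P_{r}\mathbf{K}_{r}\Big)v_{r}\Big\rangle\leq0 .$$

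Next, take the setting of the proposition and suppose that $K_{r}$ and $S_{r}$ are bounded and bounded below by a positive constant. We suppress the index $r$. Let $\Pi_{m}\uparrow I$ be finite-rank projections, and let $K^{m},S^{m},f_{x}^{m},\Psi^{m}$ be the compressions of $K,S,f_{x},\Psi$. The operator
$$X^{m}=\int_{0}^{\infty}e^{-tK^{m}}S^{m}e^{-tK^{m}}\,dt$$
is positive definite and solves $K^{m}X^{m}+X^{m}K^{m}=S^{m}$. By dominated convergence, $\langle f^{m}_{x},X^{m}f^{m}_{x}\rangle\to\langle f_{x},S(2K)^{-1}f_{x}\rangle$. Apply the finite-dimensional inequality with the weights $\max(A(x),\langle f^{m}_{x},X^{m}f^{m}_{x}\rangle)$, which converge to $A(x)$. Fatou's lemma yields~(\ref{TwoIneq}).

In general, replace $K$ by $\min(K,m)+m^{-1}$ and $S$ by $S+m^{-2}$. This increases $S/(2K)$ by at most $(\|S\|+1)/(2m)$, so we enlarge $A(x)$ by that constant times $\|f_{x}\|^{2}$. The right side of~(\ref{TwoIneq}) increases by at most $(N+M)\|\Psi\|^{2}/m$. A second application of Fatou's lemma completes the proof.
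\end{proof}

We now come to the splitting. Let $O$ be $\R^{d}$ or a bounded open set, and let $T$ be the Dirichlet Laplacian on $O$. We write $u(T)$ for the radial function $u$ evaluated at $|p|=\sqrt{T}$, and we put $\zeta_{x}=\eta^{\ep}*\eta_{x}$. For a function $\Phi$ of the free Laplacian,
\begin{align}\label{FreeDiag}
\langle\zeta_{x},\Phi(-\Delta)\zeta_{x}\rangle=\int u(p)^{4}\,\Phi(p^{2})\,\dd .
\end{align}

\begin{proposition}\label{Split}
Let $\mu\in\R$ and $\beta,\kappa>0$. There are numbers $r_{\ep}\to0$, depending only on $d,\eta,\mu,\beta$, with the following property. Let $\Omega\subset O$ be a closed set at distance greater than $2\ep$ from $\partial O$, and suppose that
\begin{align}\label{gCond}
g^{-1}\geq\sup_{x\in\Omega}\,\langle\zeta_{x},j(T)\zeta_{x}\rangle+\tfrac12\,b_{\ep}(2\kappa)+r_{\ep}.
\end{align}
Then every $\Psi\in\Hi_{N,M}\cap H^{1}_{0}(O^{N+M})$ with $c_{\dn}(\eta_{x})\Psi=0$ for $x\notin\Omega$ satisfies
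$$\|H_{0}^{1/2}\Psi\|^{2}-g\|\tau_{\ep}\Psi\|^{2}\geq\big\langle\Psi,\dG_{\up}\big(\min(T,\mu)\big)\Psi\big\rangle-(\beta+\kappa)M\|\Psi\|^{2}.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{Dirichlet}(i), $u(T)\eta_{x}=\zeta_{x}$ for $x\in\Omega$. By the same lemma and the symmetry of $u(T)$, for each $w\in L^{2}(O)$ the function $x\mapsto\langle\eta_{x},w\rangle$ agrees with $u(T)w$ on $\Omega$. Hence
\begin{align}\label{Frame}
\int_{\Omega}|\eta_{x}\rangle\langle\eta_{x}|\,dx\leq u(T)^{2}\leq I .
\end{align}
With $K$ and $h$ as in~(\ref{Defj}), decompose
$$\eta_{x}=f_{x}+l_{x},\qquad f_{x}=h(T)\eta_{x},\qquad l_{x}=(1-h(T))\eta_{x}.$$

For the high-energy part we apply Proposition~\ref{TwoSpecies} with $x\in\Omega$ and
\begin{align*}
&K_{1}=K(T),&&S_{1}=h(T)^{2}u(T)^{2},&&f^{1}_{x}=f_{x},&&A_{1}(x)=\ep+\Big\langle\zeta_{x},\frac{h^{4}}{2K}(T)\,\zeta_{x}\Big\rangle,\\
&K_{2}=T+\kappa,&&S_{2}=u(T)^{2},&&f^{2}_{x}=\eta_{x},&&A_{2}=b_{\ep}(2\kappa).
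\end{align*}
The hypotheses follow from~(\ref{Frame}) and, in the case of $A_{2}$, from Lemma~\ref{Dirichlet}(ii) and~(\ref{FreeDiag}). Writing $\Psi_{x}=c_{\dn}(\eta_{x})\Psi$ and $A=\sqrt{A_{1}A_{2}}$, we obtain
\begin{align}\label{High}
\int_{\Omega}\frac{\|c_{\up}(f_{x})\Psi_{x}\|^{2}}{A(x)}\,dx\leq\big\langle\Psi,\big(\dG_{\up}(K(T))+\dG_{\dn}(T)+\kappa M\big)\Psi\big\rangle .
\end{align}

For the low-energy part we use $\|c_{\up}(l_{x})\|\leq\|l_{x}\|$. With $B(x)=\|l_{x}\|^{2}/\beta$, the Cauchy--Schwarz inequality gives
\begin{align}\label{Mix}
\|c_{\up}(\eta_{x})\Psi_{x}\|^{2}\leq\big(\|c_{\up}(f_{x})\Psi_{x}\|+\|l_{x}\|\,\|\Psi_{x}\|\big)^{2}\leq(A+B)\Big(\frac{\|c_{\up}(f_{x})\Psi_{x}\|^{2}}{A}+\beta\|\Psi_{x}\|^{2}\Big).
\end{align}
The last term counts only minority particles: by~(\ref{Frame}), $\int_{\Omega}\|\Psi_{x}\|^{2}dx\leq M\|\Psi\|^{2}$. Suppose that $A+B\leq g^{-1}$ on $\Omega$. Integrating~(\ref{Mix}) and using~(\ref{High}), we then find
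$$g\|\tau_{\ep}\Psi\|^{2}\leq\big\langle\Psi,\big(\dG_{\up}(K(T))+\dG_{\dn}(T)+(\beta+\kappa)M\big)\Psi\big\rangle .$$
This is the assertion, because $T-K(T)=\min(T,\mu)$.

It remains to estimate $A+B$. Since $A\leq(A_{1}+A_{2})/2$, the definition of $j$ gives
$$A+B\leq\langle\zeta_{x},j(T)\zeta_{x}\rangle+\tfrac12\,b_{\ep}(2\kappa)+\frac{\ep}{2}+\frac{1}{\beta}\big\langle\eta_{x},(1-u(T)^{2})(1-h(T))^{2}\eta_{x}\big\rangle .$$
We have $1-u^{2}\leq\min(1,C\ep^{2}t)$ at $p^{2}=t$, and $1-h(t)\leq C(1+t)^{-1}$. The operator in the last term is therefore at most $C\ep^{1/2}(T+1)^{-7/4}$. By Lemma~\ref{Dirichlet}(ii), that term is at most $C\ep^{1/2}\int(p^{2}+1)^{-7/4}dp$, and the integral is finite for $d\leq3$. Thus we may take $r_{\ep}=\ep/2+C\ep^{1/2}$.
\end{proof}

\section{Energy bounds with an error linear in the number of impurities}\label{Res}

We begin with the statement in all of $\R^{d}$.

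\begin{theorem}\label{ThmSpace}
Let $d\in\{2,3\}$ and $\alpha,\mu\in\R$. For all $N,M$ and every unit vector $\psi$ in the form domain,
\begin{align}\label{SpaceIneq}
F_{\alpha}[\psi]\geq\Big\langle\psi,\sum_{i=1}^{N}\min(p_{i}^{2},\mu)\,\psi\Big\rangle-\sigma(\mu)\,M .
\end{align}
\end{theorem}

\begin{proof}
We may assume that $N,M\geq1$. Choose $\beta,\kappa>0$ with $\mathcal{A}(\beta,\kappa)\geq\alpha$, take $O=\Omega=\R^{d}$, and let $g_{\ep}^{-1}$ be the right side of~(\ref{gCond}). By~(\ref{FreeDiag}),
$$g_{\ep}^{-1}=b_{\ep}(2\kappa)+\int u(p)^{4}\Big(j(p^{2})-\frac{1}{4(p^{2}+\kappa)}\Big)\dd+r_{\ep}.$$
By~(\ref{bLim}) and dominated convergence, $g_{\ep}^{-1}-b_{\ep}(1)$ tends to $(L(1)-\mathcal{A}(\beta,\kappa))/(8\pi)$, so~(\ref{Coupling}) holds. Apply Proposition~\ref{Split} to $\psi_{\ep}$ and pass to the limit with Proposition~\ref{Limit}. Since $\min(p^{2},\mu)$ is bounded, we obtain~(\ref{SpaceIneq}) with $\beta+\kappa$ in place of $\sigma(\mu)$. It remains to take the infimum.
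\end{proof}

Setting $\mu=0$, exchanging the two species if necessary, and using Lemma~\ref{Values}(ii) gives~(\ref{Vacuum}). The bounds~(\ref{GotoBnd}) correspond to the opposite extreme, in which $\mu<0$ and $\beta\to0$, so that no splitting takes place.

\begin{theorem}\label{ThmBox}
Let $d\in\{2,3\}$ and $\alpha\in\R$, and let $\Lambda\subset\R^{d}$ be a bounded Lipschitz domain. For all $N,M$ and all $\mu\geq0$,
\begin{align}\label{BoxIneq}
E_{\Lambda}(N,M)\geq\sum_{k=1}^{N}\min(e_{k},\mu)-(4\mu+2E_{B})\,M .
\end{align}
In particular, the choice $\mu=e_{N}$ gives~\textup{(\ref{Main})}.
\end{theorem}

\begin{proof}
Again assume that $N,M\geq1$. Choose $\lambda,\kappa>0$ with
\begin{align}\label{LK}
L(2\lambda)+L(2\kappa)\geq2\alpha,
\end{align}
and put $\beta=4(\mu+\lambda)$. Replacing $h^{4}$ by $h^{2}$ in~(\ref{Defj}) can only increase the minimum, so
\begin{align}\label{jBnd}
j(t)\leq\frac{1}{4K(t)+\beta}\leq\frac{1}{4(t+\lambda)} .
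\end{align}
Let $\Lambda_{\delta}$ be the open $\delta$-neighborhood of $\Lambda$. Take $O=\Lambda_{\delta}$, $\Omega=\overline{\Lambda_{2\ep}}$ and $\ep<\delta/4$. By~(\ref{jBnd}), Lemma~\ref{Dirichlet}(ii) and~(\ref{FreeDiag}), we have $\langle\zeta_{x},j(T)\zeta_{x}\rangle\leq\frac12b_{\ep}(2\lambda)$ for $x\in\Omega$. Hence
$$g_{\ep}^{-1}=\tfrac12\,b_{\ep}(2\lambda)+\tfrac12\,b_{\ep}(2\kappa)+r_{\ep}$$
satisfies~(\ref{gCond}). It also satisfies~(\ref{Coupling}), by~(\ref{bLim}) and~(\ref{LK}).

Let $\psi$ be a unit vector in the form domain that vanishes outside $\overline{\Lambda}^{N+M}$. Then $\psi_{\ep}$ vanishes outside $\overline{\Lambda_{\ep}}^{\,N+M}$, so Proposition~\ref{Split} applies to it. Letting $\ep\to0$ at fixed $\delta$, Proposition~\ref{Limit} and the Pauli principle give
\begin{align*}
F_{\alpha}[\psi]&\geq\big\langle\psi,\dG_{\up}(\min(T,\mu))\psi\big\rangle-(4\mu+4\lambda+\kappa)M\\
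&\geq\sum_{k=1}^{N}\min\big(e_{k}(\Lambda_{\delta}),\mu\big)-(4\mu+4\lambda+\kappa)M .
\end{align*}
Now let $\delta\to0$ and use Lemma~\ref{Dirichlet}(iii).

Finally we choose $\lambda$ and $\kappa$. For $d=2$, condition~(\ref{LK}) reads $2\sqrt{\lambda\kappa}\geq E_{B}$, and $\lambda=E_{B}/4$, $\kappa=E_{B}$ gives $4\lambda+\kappa=2E_{B}$. For $d=3$ it reads $\sqrt{\lambda}+\sqrt{\kappa}\geq2\alpha$. If $\alpha>0$, then $\sqrt{\lambda}=2\alpha/5$, $\sqrt{\kappa}=8\alpha/5$ gives $4\lambda+\kappa=\frac85E_{B}$. If $\alpha\leq0$, we let $\lambda,\kappa\to0$.
\end{proof}

Trial states with $\xi=0$ show that $E_{\Lambda}(N,M)\leq E_{\Lambda}(N,0)+Me_{N}$ for $M\leq N$. In that range we therefore have the two-sided estimate
$$|E_{\Lambda}(N,M)-E_{\Lambda}(N,0)|\leq(4e_{N}+2E_{B})M .$$
In a cube $e_{N}\leq C(N/|\Lambda|)^{2/d}$, so the case $M=1$, $d=3$ is the estimate of~\cite{MS2} for equal masses, now with an explicit constant.

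For the last two statements, let $P_{0}(\mu)=\int(\mu-p^{2})_{+}\dd$ be the pressure of the ideal one-component gas.

\begin{corollary}\label{CorBulk}
For every bounded Lipschitz domain $\Lambda$, all $N,M$ and all $\mu\geq0$,
$$E_{\Lambda}(N,M)\geq\mu N-|\Lambda|P_{0}(\mu)-\sigma(\mu)M .$$
In particular~\textup{(\ref{Bulk})} holds. For $d=3$ and $\alpha\leq0$, with $E_{F}=(6\pi^{2}N/|\Lambda|)^{2/3}$,
$$E_{\Lambda}(N,M)\geq E_{F}\,\big(\tfrac35N-1.14\,M\big).$$
\end{corollary}

\begin{proof}
We argue as Li and Yau do for free particles~\cite{LY}. If the unit vector $\psi$ vanishes outside $\overline{\Lambda}^{N+M}$, its majority momentum density satisfies
$$\varrho(p)=(2\pi)^{-d}\,\|c_{\up}(1_{\Lambda}e^{ip\cdot x})\psi\|^{2}\leq(2\pi)^{-d}|\Lambda| .$$
The first term on the right of~(\ref{SpaceIneq}) equals $\mu N-\int(\mu-p^{2})_{+}\varrho(p)\,dp$, which is at least $\mu N-|\Lambda|P_{0}(\mu)$. For $\mu=E_{F}$ this is $\frac{d}{d+2}E_{F}N$. The last statement follows from Lemma~\ref{Values}(iii).
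\end{proof}

\begin{corollary}[The fully polarized phase]\label{CorPhase}
Let $\mu_{\up}>0$, and put
$$\mathcal{G}_{\Lambda}(N,M)=E_{\Lambda}(N,M)-\mu_{\up}N-\mu_{\dn}M .$$
\begin{enumerate}
\item[(i)] Suppose that $\mu_{\dn}<-(4\mu_{\up}+2E_{B})$. Then in every bounded Lipschitz domain the minimum of $\mathcal{G}_{\Lambda}$ is that of the ideal majority gas, and every minimizing pair has $M=0$.
\item[(ii)] Suppose that $\mu_{\dn}<-\sigma(\mu_{\up})$, and let $\Lambda$ run through the dilations of a fixed domain with $|\Lambda|\to\infty$. Then the pressure $-|\Lambda|^{-1}\inf\mathcal{G}_{\Lambda}$ converges to $P_{0}(\mu_{\up})$. Moreover, $M/|\Lambda|\to0$ along any pairs with $\mathcal{G}_{\Lambda}(N,M)\leq\inf\mathcal{G}_{\Lambda}+o(|\Lambda|)$.
\end{enumerate}
For $d=3$ and $\alpha\leq0$, part \textup{(ii)} applies whenever $\mu_{\dn}<-1.14\,\mu_{\up}$.
\end{corollary}

\begin{proof}
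Let $\mathcal{G}^{0}_{\Lambda}=\min_{N}\mathcal{G}_{\Lambda}(N,0)=-\sum_{k}(\mu_{\up}-e_{k})_{+}$. By Theorem~\ref{ThmBox},
$$\mathcal{G}_{\Lambda}(N,M)\geq\mathcal{G}^{0}_{\Lambda}+(-\mu_{\dn}-4\mu_{\up}-2E_{B})M,$$
which proves (i). By Corollary~\ref{CorBulk},
$$\mathcal{G}_{\Lambda}(N,M)\geq-|\Lambda|P_{0}(\mu_{\up})+(-\mu_{\dn}-\sigma(\mu_{\up}))M .$$
On the other hand, $\inf\mathcal{G}_{\Lambda}\leq\mathcal{G}^{0}_{\Lambda}=-|\Lambda|P_{0}(\mu_{\up})+o(|\Lambda|)$ by Weyl's law. These two bounds prove (ii), and the final statement is Lemma~\ref{Values}(iii).
\end{proof}

At weak coupling, Lemma~\ref{Values}(iv) bounds $\sigma$ by the energy that mean-field theory assigns to a single impurity. We therefore expect the threshold in (ii) to be asymptotically exact in that regime, but we have not proved a matching upper bound on the energy.

\appendix

\section{Integral operators and Dirichlet Laplacians}

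The first lemma is the usual estimate of the off-diagonal terms of the form; compare~\cite{DFT,FT}.

\begin{lemma}\label{OffDiag}
If $\int(1+|L(\omega)|)|\xi|^{2}<\infty$, then $GJ\xi\in L^{2}$, and $\int G\,|\xi_{ij}|\,|\xi_{i'j'}|<\infty$ for $(i,j)\neq(i',j')$.
\end{lemma}

\begin{proof}
The first claim holds because $\int(2p^{2}+\omega)^{-2}dp$ is bounded for $\omega\geq\nu$. For the second, note that $\int|w|^{1-d}(v^{2}+w^{2})^{-1}dw=C/|v|$. The Cauchy--Schwarz inequality with the weight $(|v|/|w|)^{d-1}$ then gives, for $f,f'\geq0$ on $\R^{d}$,
$$\iint\frac{f(v)f'(w)}{v^{2}+w^{2}}\,dv\,dw\leq C\Big(\int|v|^{d-2}f(v)^{2}\,dv\Big)^{1/2}\Big(\int|w|^{d-2}f'(w)^{2}\,dw\Big)^{1/2}.$$
By symmetry, it suffices to treat the products of $\xi_{11}$ with $\xi_{12}$ and with $\xi_{22}$. In the first case we fix $p_{1}+k_{1}+k_{2}$ and take $(v,w)=(k_{2},k_{1})$. In the second we fix $p_{1}+k_{1}$ and $p_{2}+k_{2}$ and take $(v,w)=(p_{2},p_{1})$. With the other momenta also fixed, the first charge depends only on $v$, the second only on $w$, and $G\leq(v^{2}+w^{2})^{-1}$. Integration over the fixed variables gives the bound $C\int(1+|L(\omega)|)|\xi|^{2}$.
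\end{proof}

\begin{lemma}\label{Dirichlet}
Let $T$ be the Dirichlet Laplacian on an open set $O\subset\R^{d}$.
\begin{enumerate}
\item[(i)] If $v\in L^{2}(O)$ is supported at distance greater than $\ep$ from $\partial O$, then $u(T)v=\eta^{\ep}*v$.
\item[(ii)] If $0\leq v\in L^{2}(O)$ and $\lambda,s>0$, then $\langle v,(T+\lambda)^{-s}v\rangle\leq\langle v,(-\Delta+\lambda)^{-s}v\rangle$.
\item[(iii)] If $\Lambda$ is a bounded Lipschitz domain, then $e_{k}(\Lambda_{\delta})\to e_{k}(\Lambda)$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is radial, $u(T)=\int\eta^{\ep}(y)\cos(y_{1}\sqrt{T})\,dy$, and only $|y_{1}|\leq\ep$ contributes. Waves propagate with unit speed, so $\cos(t\sqrt{T})v=\cos(t\sqrt{-\Delta})v$ for $|t|\leq\ep$; see~\cite{CGT}. This proves (i).

The Dirichlet heat kernel is nonnegative and pointwise at most the free one~\cite{Davies}. Since $(T+\lambda)^{-s}$ is a positive multiple of $\int_{0}^{\infty}t^{s-1}e^{-t\lambda}e^{-tT}dt$, (ii) follows.

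For (iii), we have $e_{k}(\Lambda_{\delta})\leq e_{k}(\Lambda)$ by domain monotonicity. Along a subsequence, the first $k$ eigenfunctions of $\Lambda_{\delta}$ converge in $L^{2}$ and weakly in $H^{1}$. Their limits are orthonormal and vanish outside $\overline{\Lambda}$, so they lie in $H^{1}_{0}(\Lambda)$. Hence $\liminf\sum_{l\leq k}e_{l}(\Lambda_{\delta})\geq\sum_{l\leq k}e_{l}(\Lambda)$, and each eigenvalue converges.
\end{proof}

\section{Bounds for the function $\sigma$}

\begin{lemma}\label{Values}
Let $\mu\geq0$, and let $\rho=\int_{p^{2}<\mu}\dd$.
\begin{enumerate}
\item[(i)] $\sigma(\mu)\leq4\mu+2E_{B}$.
\item[(ii)] $\sigma(0)=c_{d}E_{B}$, with $c_{d}$ as in~\textup{(\ref{Vacuum})}.
\item[(iii)] If $d=3$ and $\alpha\leq0$, then $\sigma(\mu)\leq\big(1+\frac{49}{36\pi^{2}}\big)\mu\leq1.14\,\mu$.
\item[(iv)] For $d=3$, $\sigma(\mu)\leq(1+o(1))\,8\pi\rho/|\alpha|$ as $\alpha/\sqrt{\mu}\to-\infty$. For $d=2$, $\sigma(\mu)\leq(1+o(1))\,8\pi\rho/\ln(\mu/E_{B})$ as $\mu/E_{B}\to\infty$.
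\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta=4(\mu+\lambda)$, inequality~(\ref{jBnd}) gives $\mathcal{A}\geq\frac12(L(2\lambda)+L(2\kappa))$. Part (i) then follows as at the end of the proof of Theorem~\ref{ThmBox}.

For the other parts we parametrize the range $t>\mu$ by $h\in(0,1)$. With $s=4K(t)/\beta$ and $m=\beta j(t)$,
\begin{align}\label{Param}
s=\frac{2h^{3}}{1-h},\qquad m=\frac{(1-h)(2-h)}{2},\qquad ds=\frac{2h^{2}(3-2h)}{(1-h)^{2}}\,dh .
\end{align}

\emph{Dimension two.} With $y=1-h$ we have $m\,|ds|=(y^{-1}+1-3y-y^{2}+2y^{3})\,|dy|$, and $y\sim2/s$ for large $s$. Hence $\int_{0}^{R}m\,ds=\ln(R/2)-\frac13+o(1)$. The range $t\leq\mu$ contributes $\mu/\beta$ to $\int j\,dt$. Since $8\pi(2\pi)^{-2}dp$ becomes $2\,dt$ after the angular integration,
$$\mathcal{A}(\beta,\kappa)=\tfrac12\ln\big(2e^{1/3}\beta\kappa\big)-\frac{2\mu}{\beta}.$$
For $\mu=0$, the condition $\mathcal{A}\geq\alpha$ is $2e^{1/3}\beta\kappa\geq E_{B}^{2}$, and the least value of $\beta+\kappa$ is $\sqrt2\,e^{-1/6}E_{B}$. For (iv), put $\ell=\ln(\mu/E_{B})$, fix $\theta>0$, and take $\beta=2(1+\theta)\mu/\ell$ and $\kappa=\beta/\ell$. Then
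$$\mathcal{A}=\alpha+\frac{\theta\ell}{1+\theta}-O(\ln\ell),$$
which exceeds $\alpha$ for large $\ell$. Since $2\mu=8\pi\rho$, the claim follows.

\emph{Dimension three.} Passing to polar coordinates gives
\begin{align}\label{A3}
\mathcal{A}(\beta,\kappa)=\frac{\sqrt{\kappa}}{2}+\frac1\pi\int_{0}^{\infty}\big(1-4p^{2}j(p^{2})\big)\,dp .
\end{align}
For $\mu=0$ we have $4p^{2}j=sm=h^{3}(2-h)$ and $p=\sqrt{\beta/2}\;h^{3/2}(1-h)^{-1/2}$. After an integration by parts, the integral in~(\ref{A3}) becomes
$$\sqrt{\frac{\beta}{2}}\int_{0}^{1}\frac{6h^{7/2}-4h^{9/2}}{\sqrt{1-h}}\,dh=\sqrt{\frac{\beta}{2}}\,\Big(6\cdot\frac{35\pi}{128}-4\cdot\frac{63\pi}{256}\Big)=\frac{21\pi}{32}\sqrt{\frac{\beta}{2}} .$$
For $\alpha>0$, the least value of $\beta+\kappa$ subject to $\frac12\sqrt{\kappa}+\frac{21}{32}\sqrt{\beta/2}\geq\alpha$ is
$$\frac{\alpha^{2}}{\frac14+\frac{441}{2048}}=\frac{1024}{953}\,E_{B}.$$
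For $\alpha\leq0$ the infimum is zero. This proves (ii).

For (iii) we may scale to $\mu=1$, and we choose $\beta=1$. The range $p<1$ contributes $-\frac13$ to the integral in~(\ref{A3}). For $p>1$, (\ref{Param}) gives
$$1-4p^{2}j=1-(4+s)m=-(1-h)^{2}(3-h^{2}),\qquad dp=\frac{ds}{8p},\qquad p^{2}=\frac{1-h+h^{3}/2}{1-h}.$$
The minimum of $1-h+h^{3}/2$ on $[0,1]$ is $1-\frac23\sqrt{2/3}$, which exceeds $\frac49$. Hence $1/p\leq\frac32\sqrt{1-h}$, and the contribution of $p>1$ is $-I$, where
\begin{align*}
I=\int_{0}^{1}\frac{h^{2}(3-2h)(3-h^{2})}{4p}\,dh&\leq\frac38\int_{0}^{1}\big(9h^{2}-6h^{3}-3h^{4}+2h^{5}\big)\sqrt{1-h}\,dh\\
&=\frac38\Big(\frac{144}{105}-\frac{192}{315}-\frac{768}{3465}+\frac{1024}{9009}\Big)=\frac38\cdot\frac{29456}{45045}<\frac14 .
\end{align*}
Thus $\mathcal{A}\geq\frac12\sqrt{\kappa}-\frac{7}{12\pi}$, which vanishes for $\kappa=49/(36\pi^{2})$.

Finally, $j\leq(4K+\beta)^{-1}$ shows that the integral in~(\ref{A3}) is at least
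$$-\frac{4\mu^{3/2}}{3\beta}-4\mu\int_{\sqrt{\mu}}^{\infty}\frac{dp}{4(p^{2}-\mu)+\beta}\;\geq\;-\frac{4\mu^{3/2}}{3\beta}-C\sqrt{\mu}\,\ln\Big(2+\frac{\mu}{\beta}\Big).$$
Fix $\theta>0$ and take $\beta=4(1+\theta)\mu^{3/2}/(3\pi|\alpha|)$. Then $\mathcal{A}\geq\alpha$ for every $\kappa>0$ once $|\alpha|/\sqrt{\mu}$ is large. Since $\mu^{3/2}=6\pi^{2}\rho$, this proves (iv).
\end{proof}

\end{document}
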